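\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[thm]{Remark}
\newtheorem{Remarks}[thm]{Remarks}
\numberwithin{equation}{section}

\renewcommand{\O}{{\mathcal O}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\Y}{{\mathcal Y}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\p}{{\mathfrak p}}
\newcommand{\br}{{\mathbf r}}
\newcommand{\bs}{{\mathbf s}}
\newcommand{\loc}{{\mathrm{loc}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mat}{Mat}

\begin{document}
\title{Ramified local models for $GL_d$\\
A short proof of the theorem of Pappas and Rapoport}
\author{Claude}
\date{Autonomous unpublished manuscript}
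\maketitle

\section{Introduction}

At a prime of parahoric level, the singularities of the integral model of
a Shimura variety of PEL type can be read off from a projective scheme
defined by linear algebra, the local model of [RZ]. In the presence of
ramification this scheme need not be flat, and Pappas and Rapoport [PR]
were led to study the closure of its generic fiber. Their main theorem
describes this closure for a maximal parahoric in the Weil restriction of
$GL_d$ along a totally ramified extension. Our purpose is to give a short
proof of that theorem which assumes nothing about the singularities of
Schubert varieties or of nilpotent orbit closures.

Let us recall the setting; the details are in section \ref{standard}. One
starts from a totally ramified extension $F/F_0$ of degree $e$ with
uniformizer $\pi$, a free $\O_F$-module $\Lambda$ of rank $d$, and an
integer $0\le r_\varphi\le d$ for each embedding $\varphi$ of $F$. These
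integers form a partition $\br$ of $r=\sum r_\varphi$. The {\it standard
model} $M$ classifies the $\O_F$-stable subbundles $\F$ of $\Lambda$ on
which $\pi$ has characteristic polynomial
$\prod(T-\varphi(\pi))^{r_\varphi}$. It is defined over the integers
$\O_E$ of the reflex field. Its special fiber $\overline M$ is a union of
strata $M_\bs$, indexed by the Jordan type $\bs$ of $\pi$ on $\F$. Choosing
a basis of $\F$ and recording the matrix of $\pi$ gives a diagram
\begin{equation}\label{diagram}
M\stackrel{\rho}{\longleftarrow}\widetilde M
\stackrel{\phi}{\longrightarrow}N ,
\end{equation}
where $\rho$ is a $GL_r$-torsor and $N$ is a scheme of $r\times r$
matrices. We keep the lettering of [PR] for the theorems. The first is
preparatory, and the second is the main one.

\bigskip\noindent
{\bf Theorem A:} {\it $\widetilde M$ is smooth over $N$, of relative
dimension $rd$.}

\bigskip\noindent
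{\bf Theorem B:} {\it Denote by $M^\loc\subset M$ the scheme theoretic
closure of the generic fiber.
\begin{enumerate}
\item[(i)] The scheme $M^\loc$ is normal and Cohen-Macaulay.
\item[(ii)] Its special fiber is reduced and normal, and has rational
singularities. It consists of the strata $M_\bs$ of $\overline M$ with
$\bs\le\br^\vee$.
\item[(iii)] Suppose that any two of the $r_\varphi$ differ by at most
$1$, and that the special fiber of $N$ is reduced. Then $M^\loc=M$.
\end{enumerate}}

In [PR], Theorem A and the method of Eisenbud and Saltman [ES] reduce
Theorem B to a theorem of Mehta and van der Kallen [MvdK1]: closures of
nilpotent conjugacy classes are normal with rational singularities in
positive characteristic (for earlier results see [KP], [Do]). The
difficulty lies in that theorem. Its proof follows a Frobenius splitting
down a chain of vector bundles over the flag variety, one residue at a
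time and with an explicit formula at each stage (comp.\ [vdK]). It then
applies a Grauert-Riemenschneider theorem for split varieties, which is
the subject of a second paper [MvdK2]. The later results for general
groups ([Le], [HR], [Lo], [HSY]) go through the structure theory of
Schubert varieties in affine flag varieties, comp.\ [F].

We deduce Theorem B from one statement, Theorem \ref{key}. It says that on
the cotangent bundle of a variety of partial flags every function is a
polynomial in the matrix entries, and that the structure sheaf has no
higher cohomology. From [MvdK1] we retain the splitting itself and the way
it is used to obtain normality. The rest is replaced by three short
arguments.
\begin{enumerate}
\item[(1)] Counting the factors of a monomial in a minor shows that the
splitting is compatible with the subvariety we need. No residues or
intermediate bundles occur, and the induced splitting is never computed.
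\item[(2)] The annihilator of a higher cohomology group is stable under
the Cartier operator. For reasons of degree, the ideal of a smaller orbit
closure cannot be stable. This proves the vanishing without any
Grauert-Riemenschneider theorem.
\item[(3)] One \v Cech complex over ${\bf Z}[t_1,\ldots,t_e]$ carries the
result to every base ring. Flatness, normality and the determination of
the special fiber come out together.
\end{enumerate}
Besides general facts of algebraic geometry (Serre's criterion, Borel's
fixed point theorem, coherent duality, flat descent) we use only the basic
properties of the Cartier operator, which are stated in section
\ref{cohomology}. The remarks after the proofs record the origin of the
individual ideas.

The same arguments give the consequence drawn in [PR] for affine
Grassmannians.

\bigskip\noindent
{\bf Theorem C:} {\it Over any field, each Schubert variety in the affine
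Grassmannian of $GL_d$ is smoothly equivalent to the closure of a
nilpotent conjugacy class for some $GL_r$. It is normal and has rational
singularities.}

\bigskip
We do not discuss the application to nearby cycles which is also given in
[PR].

\bigskip\noindent
{\it Conventions:} A subscript denotes base change. Partitions may have
parts equal to zero, $\le$ is the dominance order, and $\bs^\vee$ is the
dual of $\bs$. A variety $X$ has {\it rational singularities} if there is
a proper birational morphism $\mu:Y\to X$ with $Y$ smooth,
$\mu_*\O_Y=\O_X$, and $R^i\mu_*\O_Y=R^i\mu_*\omega_Y=0$ for $i>0$.

\section{Standard models and matrices}\label{standard}

Let $F_0$ be a field which is complete for a discrete valuation with
perfect residue field, and let $F/F_0$ be separable and totally ramified
of degree $e$. Let $Q$ be the minimal polynomial of a uniformizer $\pi$ of
$F$, so that $\O_F=\O_{F_0}[T]/(Q)$. Let $\Lambda$ and $(r_\varphi)$ be as
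in the introduction. We number the embeddings
$\varphi_i:F\to F_0^{\rm sep}$ so that the integers $r_i=r_{\varphi_i}$
decrease weakly, and put
$$a_i=\varphi_i(\pi),\qquad P(T)=\prod_{i=1}^e(T-a_i)^{r_i}.$$
The $a_i$ are the distinct roots of $Q$. They lie in the maximal ideal of
$\O_K$, where $K$ is the Galois hull of $F$. The reflex field $E\subset K$
is the fixed field of the stabilizer of the function
$\varphi\mapsto r_\varphi$, so that $P\in\O_E[T]$. Let $k$ be the residue
field of $\O_E$. A bar over an $\O_E$-scheme denotes its special fiber.

For an $\O_E$-algebra $R$, the set $M(R)$ consists of the $\pi$-stable
direct summands $\F\subset\Lambda\otimes_{\O_{F_0}}R$ of rank $r$ with
$\det(T-\pi\,|\,\F)=P(T)$. In [PR] the last condition is written as the
identity $\det(a\,|\,\F)=\prod\varphi(a)^{r_\varphi}$ of polynomial
functions on $\O_F$. The two forms are equivalent, because for a matrix
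$A$ and a polynomial $h$, the determinant of $h(A)$ is the resultant of
$\det(T-A)$ and $h$. Further,
$$N(R)=\{A\in\Mat_{r\times r}(R);\ \det(T-A)=P(T),\ Q(A)=0\}.$$
The scheme $\widetilde M$ classifies the points $\F$ of $M$ together with
a basis of $\F$, and $\phi$ is given by the matrix of $\pi$ in this basis.
Theorem A is contained in the following statement.

\begin{prop}\label{smooth}
As an $N$-scheme, $\widetilde M$ is isomorphic to an open subscheme of
$N\times{\bf A}^{rd}$.
\end{prop}

\begin{proof}
Put $D=R[T]/(Q)$, and use a basis of $\Lambda$ to write
$\Lambda\otimes R=D^d$. A matrix $A\in N(R)$ makes $R^r$ a $D$-module. A
point of $\widetilde M$ above $A$ is then a $D$-linear map $R^r\to D^d$
which is split injective over $R$. The latter condition is open.

Let $\lambda:D\to R$ be the coefficient of $T^{e-1}$. In the basis
$1,T,\ldots,T^{e-1}$ the pairing $\lambda(xy)$ has ones on the
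antidiagonal and zeros above it, so it is perfect. Thus
$D\simeq\Hom_R(D,R)$ as a $D$-module, and composition with $\lambda$ is a
bijection $\Hom_D(R^r,D^d)\to\Hom_R(R^r,R^d)$, functorial in $R$.
\end{proof}

\begin{Remark}
This is the argument of [PR], Theorem 4.1, which goes back to [FGKV], with
the algebraic stacks removed. For the special fiber it is presented in
this way in [MWY], 2.3. It works over any base ring, for any monic
polynomials $P$ and $Q$.
\end{Remark}

\section{Resolutions of nilpotent orbit closures}\label{resolutions}

In this section and the next, $\kappa$ is an algebraically closed field,
$G=GL_r$ acts on $\g=\Mat_{r\times r}$ by conjugation, and $N_\bs$ is the
nilpotent class of Jordan type $\bs$. Let $\br=(r_1\ge\ldots\ge r_e)$ be
any partition of $r$, and put $n_i=r_1+\ldots+r_i$. A {\it flag of type}
$\br$ is a chain $0=V_0\subset\ldots\subset V_e=\kappa^r$ with
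$\dim V_i=n_i$. Let $m(\br)$ be the dimension of the variety of these
flags. By means of the trace form, its cotangent bundle is
$$Y_\br=\{(A,V_\bullet);\ AV_i\subset V_{i-1}\ \hbox{for all}\ i\}.$$
This is a smooth irreducible variety of dimension $2m(\br)$. The morphism
$\mu:Y_\br\to\g$ which forgets the flag is projective. Let $X_\br$ be its
image, with the reduced structure. The following facts are classical
(comp.\ [Sp], [MvdK1]); we include their proofs.

\begin{lemma}\label{classical}
(i) $X_\br$ is the closure of $N_{\br^\vee}$, and $\mu$ is an isomorphism
over this class. Moreover, $X_\br$ is the union of the $N_\bs$ with
$\bs\le\br^\vee$.

(ii) The fibers of $\mu:Y_\br\to X_\br$ are connected.

(iii) For $\br=(1^r)$, the map $\kappa[\g]\to H^0(Y_\br,\O)$ is
surjective.
\end{lemma}

By (i), every irreducible closed $G$-stable set of nilpotent matrices is
one of the cones $X_{\br'}$, and has dimension $2m(\br')$.

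\begin{proof}
(i) For $A\in N_\bs$, the dimension of $\ker A^i$ is the $i$-th partial
sum of $\bs^\vee$. On $Y_\br$ we have $V_i\subset\ker A^i$. Hence
$N_\bs\subset X_\br$ implies $\br\le\bs^\vee$, i.e.\ $\bs\le\br^\vee$. The
class $N_{\br^\vee}$ is the open subset of $X_\br$ where
$\dim\ker A^i=n_i$ for all $i$, and on it $A\mapsto(A,\ker A^\bullet)$ is
inverse to $\mu$. It is dense since $X_\br$ is irreducible.

The dominance order is generated by the moves which replace two parts
$(a,b)$, where $a\ge b+2$, by $(a-1,b+1)$. Each move is realized by a
degeneration, since the $\kappa[T]$-module presented by
$\left(\begin{smallmatrix}T^{a-1}&\epsilon T^b\\
0&T^{b+1}\end{smallmatrix}\right)$
has type $(a,b)$ for $\epsilon\ne0$ and type $(a-1,b+1)$ for $\epsilon=0$.
So all $\bs\le\br^\vee$ occur.

(ii) Map the fiber over $A$ to a Grassmannian of $\ker A$ by
$V_\bullet\mapsto V_1$. The nonempty fibers of this proper map are
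connected, by induction on $e$ applied to $\kappa^r/V_1$. It remains to
see that the image is connected.

Write $\kappa^r=\bigoplus_j\kappa[T]/(T^{s_j})$ with
$s_1\ge s_2\ge\ldots>0$, where $T$ acts as $A$. The elements
$z_j=T^{s_j-1}$ of the summands form a basis of $\ker A$. For $i\le j$,
multiplication by $T^{s_i-s_j}$ maps the $j$-th summand to the $i$-th and
takes $z_j$ to $z_i$. Hence the centralizer of $A$ induces all upper
triangular automorphisms of $\ker A$. The image in question is therefore
closed and stable under a Borel subgroup of $GL(\ker A)$. Each of its
connected components contains a fixed point of this subgroup, and the
Grassmannian has only one such point.

(iii) The $r$ coefficients of the characteristic polynomial define a
scheme with support $X_{(1^r)}$. It has codimension $r$, so it is a
complete intersection. It is smooth along the class $N_{(r)}$, because the
companion matrices give a section of the coefficient map
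$\g\to{\bf A}^r$ through a point of this class. The other classes have
smaller even dimension, hence codimension at least $2$. By Serre's
criterion the scheme is normal. Since $\mu$ is proper and birational,
$H^0(Y_\br,\O)$ is its coordinate ring.
\end{proof}

\section{The cohomology of the resolution}\label{cohomology}

In this section $\kappa$ has characteristic $p>0$. We prove the following
result.

\begin{thm}\label{key}
For every partition $\br$ of $r$,

(a) the map $\kappa[\g]\to H^0(Y_\br,\O)$ is surjective;

(b) $H^i(Y_\br,\O)=0$ for $i>0$.
\end{thm}

An additive map $\theta$ is called {\it $p^{-1}$-linear} if
$\theta(f^pg)=f\theta(g)$. On a domain such a map extends uniquely to the
fraction field, by $\theta(f/g)=\theta(fg^{p-1})/g$. On a smooth variety,
the Cartier operator $C$ is a $p^{-1}$-linear endomorphism of the sheaf of
forms of top degree, and it commutes with automorphisms of the variety. If
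$\eta$ is a nowhere vanishing form of top degree, define $\Tr:\O\to\O$ by
$C(f\eta)=\Tr(f)\eta$. We need two standard facts ([BK], \S1.3).
\begin{enumerate}
\item[(C1)] On affine space with $\eta=dy_1\wedge\ldots\wedge dy_n$, we
have $\Tr(y^\alpha)=y^\beta$ if $\alpha=p\beta+(p-1,\ldots,p-1)$, and
$\Tr(y^\alpha)=0$ if the exponent $\alpha$ is not of this form.
\item[(C2)] Every $p^{-1}$-linear endomorphism of the sheaf $\O$, resp.\
of the function field, is of the form $f\mapsto\Tr(hf)$ for a unique
regular, resp.\ rational, function $h$.
\end{enumerate}

Being a cotangent bundle, $Y_\br$ has a canonical nowhere vanishing form
$\eta$ of top degree. It is $G$-invariant, and has weight $m(\br)$ for the
scaling of $A$. Let $\Tr_\br$ be the corresponding operator; it commutes
with $G$. We grade $H^0(Y_\br,\O)$ by the scaling of $A$. Since $C$ divides
weights by $p$, for homogeneous $f$ with $\Tr_\br(f)\ne0$ the function
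$\Tr_\br(f)$ is homogeneous, and
\begin{equation}\label{degree}
\deg f=p\cdot\deg\Tr_\br(f)+(p-1)\,m(\br).
\end{equation}

We first work with complete flags $W_\bullet$. Put $Y=Y_{(1^r)}$, and let
$Z\subset Y$ be defined by the conditions $AW_{n_i}\subset W_{n_{i-1}}$.
Then $Z$ is the bundle over $Y_\br$ of all refinements of $V_\bullet$ to a
complete flag. In particular $Z$ is smooth and irreducible, and the direct
image of $\O_Z$ on $Y_\br$ is $\O_{Y_\br}$.

Let $W^0_\bullet$ be the standard flag. The points
$(v^{-1}xv,\,v^{-1}W^0_\bullet)$, with $x$ strictly upper triangular and
$v$ lower triangular unipotent, form an open subset $U\subset Y$. It is an
affine space with coordinates $x_{ab}$ and $v_{ba}$, for $a<b$. After
multiplying the form $\eta$ on $Y$ by a constant, we may assume that its
operator $\Tr$ is given on $U$ by (C1). Let $\Delta_i$ be the upper left
$i\times i$ minor of $A$, and put
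$$\sigma=\Delta_1\Delta_2\cdots\Delta_{r-1},\qquad
\theta(f)=\Tr(\sigma^{p-1}f).$$

\begin{prop}\label{split}
We have $\theta(1)=1$, and $\theta$ preserves the ideal sheaf of $Z$.
\end{prop}

\begin{proof}
Left multiplication by $v^{-1}$ does not change the upper left minors.
Expanding the rows of $xv$, we therefore find on $U$
\begin{equation}\label{minor}
\Delta_i=\sum_\gamma x_{1,\gamma(1)}\cdots x_{i,\gamma(i)}\cdot
\det\big(v_{\gamma(a),b}\big)_{a,b\le i}\,,
\end{equation}
where $\gamma$ runs through the injections
$\{1,\ldots,i\}\to\{1,\ldots,r\}$ with $\gamma(a)>a$ for all $a$.

Give the coordinates $x_{ab}$ and $v_{ba}$ the weight $ab$. A term in the
expansion of (\ref{minor}) is
$\pm\prod_a x_{a,\gamma(a)}v_{\gamma'(a),a}$ for two injections
$\gamma,\gamma'$, and it has weight at most
$\sum a\gamma(a)+\sum a\gamma'(a)$. Among all injections, the sum
$\sum a\gamma(a)$ is maximal only for $\gamma(a)=a+r-i$. So $\Delta_i$ has
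a unique heaviest monomial, with coefficient $1$: the product of all
coordinates at distance $r-i$ from the diagonal. If $y$ denotes the
product of all coordinates of $U$, it follows that $\sigma^{p-1}$ is
$y^{p-1}$ plus lighter monomials. These are not divisible by $y^{p-1}$, so
$\theta(1)=1$ by (C1).

Call the intervals $\{n_{l-1}+1,\ldots,n_l\}$ {\it blocks}, and call the
coordinate $x_{ab}$ {\it inner} if $a$ and $b$ lie in the same block. The
ideal $J$ of $Z\cap U$ is generated by the inner coordinates. Their number
is $c=\sum_l\binom{r_l}{2}$.

Consider a term of (\ref{minor}) with $i=r-j$. The $r-j$ arrows
$a\to\gamma(a)$ divide $\{1,\ldots,r\}$ into $j$ increasing chains,
possibly with only one member. The members of a chain which lie in a given
block are consecutive in that chain. Hence at least $r_l-j$ arrows have
both ends in the $l$-th block, and the term has at least
$\sum_l\max(r_l-j,0)$ inner factors. The sum of these numbers over
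$j=1,\ldots,r-1$ is $c$. Therefore
$$\sigma\in J^{\,c}.$$
For $f\in J$, every monomial of $\sigma^{p-1}f$ thus has degree greater
than $c(p-1)$ in the $c$ inner coordinates. It is then divisible by the
$p$-th power of one of them, so $\theta(f)\in J$. Since $Z\cap U$ is dense
in the reduced scheme $Z$, the proposition follows.
\end{proof}

\noindent{\it Proof of Theorem \ref{key}.}
Put $\widetilde R=H^0(Y_\br,\O)=H^0(Z,\O)$, and let $R=\kappa[X_\br]$ be
the image of $\kappa[\g]$ in it. The domain $\widetilde R$ is finite over
$R$, because $\mu$ is projective. By Proposition \ref{split}, $\theta$
induces a $p^{-1}$-linear endomorphism of $\O_Z$. Taking the direct image
we obtain one of $\O_{Y_\br}$, which we call $\theta_\br$. By Lemma
\ref{classical} (iii), $R$ is also the image of $H^0(Y,\O)$ in
$\widetilde R$. Hence
\begin{equation}\label{theta}
\theta_\br(1)=1,\qquad\theta_\br(R)\subset R.
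\end{equation}

(a) The morphism $Y_\br\to\Spec\widetilde R$ is proper and dominant, hence
surjective. Lemma \ref{classical} (ii) holds over every algebraically
closed extension of $\kappa$. It shows that each geometric fiber of the
finite morphism $\Spec\widetilde R\to\Spec R$ has just one point.

Suppose that $\widetilde R\ne R$, and let $\p$ be a minimal prime in the
support of $\widetilde R/R$. Then $\widetilde R_\p$ is local, and its
residue field is purely inseparable over that of $R_\p$. Since
$\widetilde R_\p/R_\p$ has finite length, $R_\p$ contains a power of the
maximal ideal of $\widetilde R_\p$. Consequently, for each
$f\in\widetilde R$ there is $q=p^n$ with $f^q\in R_\p$. Choose
$s\in R\setminus\p$ with $(sf)^q\in R$. By (\ref{theta}),
$$sf=\theta_\br^{\,n}\big((sf)^q\big)\in R.$$
Thus $\widetilde R_\p=R_\p$, a contradiction.

\smallskip
(b) By (a), the operator $\Tr_\br$ acts on $R$. By (C2) and (\ref{theta})
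there is $\tau\in R$ with $\Tr_\br(\tau)=1$. In view of (\ref{degree}) we
may take $\tau$ homogeneous, of degree $(p-1)m(\br)$.

Suppose that $H=H^i(Y_\br,\O)\ne0$ for some $i>0$. This is a finite
$R$-module, and it is torsion since $\mu$ is birational. Its annihilator
$I$ is thus a nonzero proper $G$-stable ideal. For $u\in I$,
multiplication by $\Tr_\br(u)$ on $\O_{Y_\br}$ is the composite of the
additive maps of sheaves
$$f\longmapsto f^p\longmapsto uf^p\longmapsto\Tr_\br(uf^p).$$
The middle one induces zero on $H$. Hence $\Tr_\br(I)\subset I$.

Let $\p$ be a minimal prime over $I$. It is an associated prime, so
$\p=(I:w)$ for some $w\in R$. For $u\in\p$ we have
$w\Tr_\br(u)=\Tr_\br(w^pu)\in I$, whence $\Tr_\br(\p)\subset\p$. Since $G$
is connected, $\p$ is $G$-stable. Since $\p\ne0$, we have
$R/\p=\kappa[X_{\br'}]$ for a partition $\br'$ with $m(\br')<m(\br)$.

Now $\Tr_\br$ induces a $p^{-1}$-linear endomorphism of $R/\p$, and hence
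of its fraction field, which is the function field of $Y_{\br'}$. By (C2)
this endomorphism is $f\mapsto\Tr_{\br'}(hf)$ for a unique rational
function $h$. Both $\Tr_\br$ and $\Tr_{\br'}$ commute with $G$, so $h$ is
$G$-invariant. As $X_{\br'}$ has a dense orbit, $h$ is constant. The
restriction $\tau'$ of $\tau$ to the cone $X_{\br'}$ satisfies
$\Tr_{\br'}(h\tau')=1$. Applying (\ref{degree}) to $\br'$, we obtain
$$(p-1)\,m(\br)=\deg\tau'=(p-1)\,m(\br'),$$
a contradiction.\qed

\begin{Remarks}
(i) The function $\sigma$ and the statement of Proposition \ref{split} are
due to Mehta and van der Kallen ([MvdK1], see also [vdK]). Our count of
chains replaces their induction. The use of vanishing with maximal
multiplicity to obtain compatibility comes from [LMP]. Recognizing a
splitting by its leading term is an idea from [Kn]; it is applied to the
full nilpotent cone in [JPS].

(ii) In (a), the passage from a splitting and connected fibers to
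normality is the method of Mehta and Srinivas [MS], as in [MvdK1].

(iii) To apply the vanishing theorem of [MvdK2] one has to control the
splitting along the exceptional locus of $\mu$; comp.\ [T], where this is
done by an explicit formula. Our proof of (b) uses nothing about $\tau$
except its existence. The comparison of degrees is akin to the criterion
of Fedder and Watanabe [FW] for graded rings with negative $a$-invariant.
\end{Remarks}

\section{The flat closure}\label{flat}

We now let the eigenvalues vary, as in [ES]. Put
$B={\bf Z}[t_1,\ldots,t_e]$. Let $\Y$ be the $B$-scheme of pairs
$(A,V_\bullet)$, where $A$ is an $r\times r$ matrix, $V_\bullet$ is a flag
of subbundles of type $\br$, and
$$(A-t_i)V_i\subset V_{i-1},\qquad i=1,\ldots,e.$$
In a local basis adapted to the flag, this says that $A$ is block upper
triangular with the scalars $t_i$ as diagonal blocks. So $\Y$ is a bundle
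of affine spaces over the flag scheme, and is smooth over $B$. Let $S$ be
the polynomial ring over $B$ in the entries of $A$; then $\Y$ is
projective over $S$. Let $\mathfrak a$ be the kernel of
$S\to H^0(\Y,\O)$, and put $\X=\Spec S/\mathfrak a$.

\begin{prop}\label{universal}
The scheme $\X$ is flat over $B$. For every $B$-algebra $B'$, the
coordinate ring of $\X_{B'}$ is $H^0(\Y_{B'},\O)$, and
$H^i(\Y_{B'},\O)=0$ for $i>0$.
\end{prop}

\begin{proof}
Pull back to $\Y$ a finite affine covering of the flag scheme over
${\bf Z}$, and form the augmented \v Cech complex
$$C^\bullet:\qquad S\longrightarrow C^0\longrightarrow C^1
\longrightarrow\cdots\longrightarrow C^n,$$
with $S$ in degree $-1$. Its terms are flat over $B$, and its cohomology
modules are finite over $S$. It is a complex of graded modules if the
$t_i$ and the entries of $A$ are given degree $1$.

We claim that $H^q(C^\bullet)=0$ for $q\ge0$. Otherwise let
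$H=H^q(C^\bullet)$ be the last nonzero cohomology module. By right
exactness of the tensor product,
$H\otimes_BB'=H^q(C^\bullet\otimes_BB')$ for all $B'$. The lowest nonzero
graded piece of $H$ is a finitely generated abelian group, so it is
nonzero modulo some prime $p$. It is not changed by setting the $t_i$
equal to zero. Hence $H\otimes_B\kappa\ne0$ for
$\kappa=\overline{\bf F}_p$ and $t_i\mapsto0$. But $\Y_\kappa=Y_\br$, so
this contradicts Theorem \ref{key}.

Thus $0\to S/\mathfrak a\to C^0\to\cdots\to C^n\to0$ is exact. Since the
$C^j$ are flat, descending induction shows that all kernels in this
sequence are flat, including $S/\mathfrak a$. The sequence therefore stays
exact after any base change.
\end{proof}

\begin{cor}\label{orbit}
Let $\kappa$ be any field, regarded as a $B$-algebra by $t_i\mapsto0$.
Then $\X_\kappa$ is the reduced closure of $N_{\br^\vee}$. It is normal and
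Cohen-Macaulay, and has rational singularities.
\end{cor}

\begin{proof}
The coordinate ring of $\X_\kappa$ is the ring of functions on the smooth
connected variety $\Y_\kappa$, so it is a normal domain. By Lemma
\ref{classical} (i), $\X_\kappa$ is the orbit closure in question and
$\mu:\Y_\kappa\to\X_\kappa$ is birational. Since
$\omega_{\Y_\kappa}\simeq\O$, Proposition \ref{universal} shows that the
singularities are rational. Finally, let $b$ be the codimension of
$\X_\kappa$ in $\g$. Duality for the projective morphism $\Y_\kappa\to\g$
gives
$${\mathcal E}xt^j_{\O_\g}(\O_{\X_\kappa},\omega_\g)\simeq
R^{j-b}\mu_*\omega_{\Y_\kappa}=0\qquad\hbox{for }j\ne b,$$
so $\X_\kappa$ is Cohen-Macaulay.
\end{proof}

\begin{prop}\label{nloc}
Let $N^\loc\subset N$ be the scheme theoretic closure of the generic
fiber. Then $N^\loc$ is normal and Cohen-Macaulay, and its special fiber
is $\X_k$.
\end{prop}

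\begin{proof}
Make $\O_K$ a $B$-algebra by $t_i\mapsto a_i$. The equations
$\det(T-A)=P(T)$ and $Q(A)=0$ hold on $\Y_{\O_K}$. By Proposition
\ref{universal} they hold on $\X_{\O_K}$, which is therefore a closed
subscheme of $N_{\O_K}$, flat over $\O_K$.

Let $R$ be a $K$-algebra and $A\in N(R)$. The differences $a_i-a_j$,
$i\ne j$, are invertible, so $R^r=\bigoplus_i\ker(A-a_i)$. The
characteristic polynomial shows that the summands have ranks $r_i$. Hence
$V_i=\bigoplus_{j\le i}\ker(A-a_j)$ is the unique flag with
$(A,V_\bullet)\in\Y(R)$. So $\Y_K\simeq N_K$, and $\X_K=N_K$ is smooth.
Since scheme theoretic closure commutes with flat base change, we conclude
that
$$N^\loc\otimes_{\O_E}\O_K=\X_{\O_K}.$$
The right hand side is normal, because its coordinate ring is the ring of
functions on the regular connected scheme $\Y_{\O_K}$. It is
Cohen-Macaulay, because it is flat over $\O_K$ with Cohen-Macaulay fibers
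(Corollary \ref{orbit}). Its special fiber is $\X_k\otimes_kk'$, where
$k'$ is the residue field of $\O_K$, because the $a_i$ vanish in $k'$. All
three assertions now follow by faithfully flat descent.
\end{proof}

\noindent{\it Proof of Theorem B.}
The morphisms $\rho$ and $\phi$ in (\ref{diagram}) are smooth, and $\rho$
is surjective. By flatness, both $\rho^{-1}(M^\loc)$ and
$\phi^{-1}(N^\loc)$ are the scheme theoretic closure of the generic fiber
of $\widetilde M$. Moreover $\rho^{-1}(M_\bs)=\phi^{-1}(N_\bs)$ by the
definition of the strata. The properties of being reduced, normal or
Cohen-Macaulay are local for the smooth topology. So Proposition
\ref{nloc}, Corollary \ref{orbit} and Lemma \ref{classical} (i) give (i)
and (ii), except for the rationality of the singularities.

For this, let $\nu:{\mathcal M}\to\overline M^\loc$ be the projective
morphism which classifies the flags $\F_\bullet$ of type $\br$ in $\F$
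with $\pi\F_i\subset\F_{i-1}$. The pullback of $\nu$ along $\rho$ equals
the pullback of $\mu:\Y_k\to\X_k$ along $\phi$. Hence $\mathcal M$ is
smooth and $\nu$ is birational. Under a smooth base change, the canonical
bundle of the source differs from the pullback of the canonical bundle by
a line bundle from the new base. The conditions on $R^i\nu_*\O$ and
$R^i\nu_*\omega$ therefore follow from those for $\mu$ by flat base
change.

It remains to prove (iii). Write $r=ue+f$ with $0\le f<e$. The assumption
on the $r_\varphi$ says that $\br^\vee=(e^u,f)$. This partition dominates
every partition of $r$ with parts at most $e$. Since $A^e=0$ on
$\overline N$, the schemes $\overline N$ and $\overline N^\loc$ have the
same points. As $\overline N$ is assumed to be reduced, they are equal.
Let $\varpi$ be a uniformizer of $\O_E$, and let $\mathfrak b$ be the
ideal of $N^\loc$ in $N$. Since $N^\loc$ is flat,
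$\mathfrak b/\varpi\mathfrak b$ is the ideal of $\overline N^\loc$ in
$\overline N$, so it is zero. But $\mathfrak b$ is killed by a power of
$\varpi$. Hence $\mathfrak b=0$, so $N^\loc=N$ and $M^\loc=M$.\qed

\begin{Remark}
The reducedness of $\overline N$ assumed in (iii) was conjectured in [PR].
It has since been proved by Muthiah, Weekes and Yacobi [MWY].
\end{Remark}

\section{Application to affine Schubert varieties}\label{schubert}

Finally we prove Theorem C. Let $\kappa$ be a field and
$L_0=\kappa[[T]]^d$. A Schubert variety is the reduced closure of an orbit
of $GL_d(\kappa[[T]])$ on the lattices in $\kappa((T))^d$. After
translation by a power of $T$, the orbit consists of the lattices
$L\supset L_0$ for which $T$ has a given Jordan type $\bs$ on $L/L_0$. Put
$r=\sum s_i$ and choose $e\ge\max(s_1,1)$.

Define $M$, $\widetilde M$ and $N$ over $\kappa$ as in section
\ref{standard}, with $P=T^r$ and $Q=T^e$, and with $T^{-e}L_0/L_0$ in place
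of $\Lambda$. Then $M$ is a closed subscheme of the affine Grassmannian,
via $\F=L/L_0$, and the orbit is $M_\bs$. By Proposition \ref{smooth} and
the remark after it, $\phi$ is smooth. Smooth morphisms commute with the
formation of reduced closures. So the Schubert variety and the closure of
$N_\bs$ have the same inverse image in $\widetilde M$, which is the
asserted smooth equivalence. Corollary \ref{orbit}, with $\br=\bs^\vee$,
applies to the closure of $N_\bs$. Normality and rational singularities
pass to the Schubert variety as in the proof of Theorem B (ii).\qed

\begin{thebibliography}{MvdK2}

\bibitem[BK]{BK} M. Brion, S. Kumar: Frobenius splitting methods in
geometry and representation theory. Progr. Math. 231, Birkh\"auser, 2005.

\bibitem[Do]{Do} S. Donkin: The normality of closures of conjugacy classes
of matrices. Invent. Math. 101 (1990), 717--736.

\bibitem[ES]{ES} D. Eisenbud, D. Saltman: Rank varieties of matrices. In:
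Commutative algebra (Berkeley, 1987), MSRI Publ. 15, Springer, 1989,
173--212.

\bibitem[F]{F} G. Faltings: Algebraic loop groups and moduli spaces of
bundles. J. Eur. Math. Soc. 5 (2003), 41--68.

\bibitem[FGKV]{FGKV} E. Frenkel, D. Gaitsgory, D. Kazhdan, K. Vilonen:
Geometric realization of Whittaker functions and the Langlands conjecture.
J. Amer. Math. Soc. 11 (1998), 451--484.

\bibitem[FW]{FW} R. Fedder, K.-i. Watanabe: A characterization of
$F$-regularity in terms of $F$-purity. In: Commutative algebra (Berkeley,
1987), MSRI Publ. 15, Springer, 1989, 227--245.

\bibitem[HR]{HR} T. Haines, T. Richarz: Normality and Cohen-Macaulayness
of parahoric local models. arXiv:1903.10585.

\bibitem[HSY]{HSY} X. He, F. Schremmer, Q. Yu: Cohen-Macaulayness of local
models via shellability of the admissible set. arXiv:2603.05875.

\bibitem[JPS]{JPS} J. Jeffries, V. Pandey, A. K. Singh: The variety of
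nilpotent matrices is $F$-regular. arXiv:2607.13787.

\bibitem[Kn]{Kn} A. Knutson: Frobenius splitting, point-counting, and
degeneration. arXiv:0911.4941.

\bibitem[KP]{KP} H. Kraft, C. Procesi: Closures of conjugacy classes of
matrices are normal. Invent. Math. 53 (1979), 227--247.

\bibitem[Le]{Le} B. Levin: Local models for Weil-restricted groups.
arXiv:1412.7135.

\bibitem[LMP]{LMP} V. Lakshmibai, V. B. Mehta, A. J. Parameswaran:
Frobenius splittings and blow-ups. J. Algebra 208 (1998), 101--128.

\bibitem[Lo]{Lo} J. Louren\c co: Distributions and normality theorems.
arXiv:2312.17121.

\bibitem[MS]{MS} V. B. Mehta, V. Srinivas: Normality of Schubert
varieties. Amer. J. Math. 109 (1987), 987--989.

\bibitem[MvdK1]{MvdK1} V. B. Mehta, W. van der Kallen: A simultaneous
Frobenius splitting for closures of conjugacy classes of nilpotent
matrices. Compositio Math. 84 (1992), 211--221.

\bibitem[MvdK2]{MvdK2} V. B. Mehta, W. van der Kallen: On a
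Grauert-Riemenschneider vanishing theorem for Frobenius split varieties in
characteristic $p$. Invent. Math. 108 (1992), 11--13.

\bibitem[MWY]{MWY} D. Muthiah, A. Weekes, O. Yacobi: On a conjecture of
Pappas and Rapoport about the standard local model for $GL_d$.
arXiv:1912.06822.

\bibitem[PR]{PR} G. Pappas, M. Rapoport: Local models in the ramified case
I. The EL-case. J. Algebraic Geom. 12 (2003), 107--145;
arXiv:math/0006222.

\bibitem[RZ]{RZ} M. Rapoport, Th. Zink: Period spaces for $p$-divisible
groups. Ann. of Math. Studies 141, Princeton University Press, 1996.

\bibitem[Sp]{Sp} N. Spaltenstein: The fixed point set of a unipotent
transformation on the flag manifold. Indag. Math. 38 (1976), 452--456.

\bibitem[T]{T} R. Tange: A Frobenius splitting and cohomology vanishing
for the cotangent bundles of the flag varieties of $GL_n$.
arXiv:2412.14012.

\bibitem[vdK]{vdK} W. van der Kallen: Addendum to: A simultaneous
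Frobenius splitting for closures of conjugacy classes of nilpotent
matrices. arXiv:0803.2960.

\end{thebibliography}
\end{document}
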